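\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Detecting Spaces with Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $n$ we characterize the connected polyhedra that admit an $n$-mean. We show that such a space is a product of Eilenberg--MacLane spaces at every prime $p\le n$. Together with the classical necessary conditions, this is sufficient for spaces localized at a prime and for Postnikov pieces of finite type. In general a gluing condition is also needed, and we identify it. We also find all sets of integers that occur as the set of arities of the means on a connected polyhedron.
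\end{abstract}
\maketitle

\section{Introduction}
\label{INTRO SEC}

An \emph{$n$-mean} on a space $X$ is a continuous map $m\colon X^n\to X$ which is symmetric in its arguments and satisfies $m(x,\dots,x)=x$. The problem of finding the spaces that admit an $n$-mean, for a given $n\ge 2$, goes back to Aumann \cite{Aumann44}. It reappeared in economics, where an $n$-mean is a continuous, anonymous and unanimous rule for aggregating the preferences of $n$ agents \cite{CH}. Eckmann \cite{Eckmann54} and Eckmann--Ganea--Hilton \cite{EGH} showed that a connected polyhedron with an $n$-mean satisfies the condition
\begin{itemize}
\item[(A)] $X$ is an H-space and its homotopy groups are $\Z[1/n]$-modules.
\end{itemize}
Two cases of the problem are well understood. A finite connected complex has an $n$-mean only if it is contractible, and a connected complex has $n$-means for all $n$ at once exactly when it is equivalent to a product of rational Eilenberg--MacLane spaces. For these results see Weinberger \cite{Weinberger} and the survey \cite{Eckmann04}. Strictly symmetric operations have also been constructed when the order of the symmetry group is invertible, by Adams \cite{Adams} and by Iriye--Kono \cite{IK}.

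As far as we know, the problem has remained open for a single $n\ge 3$ and polyhedra which need not be finite. The difficulty lies at the primes that divide $n!$ but not $n$. Condition (A) does not see strict symmetry at these primes. It already holds if $X$ has a \emph{homotopy $n$-mean}, that is, a pointed map satisfying the equations of an $n$-mean up to pointed homotopy.

We approach the problem with an idea that Bittner \cite{Bittner} used to study mapping spaces. Localization functors preserve finite products, so by the rigidification theorem of Badzioch \cite{Badzioch} they preserve the class of spaces underlying the algebras of an algebraic theory. An algebraic structure can therefore be tested on a well chosen localization. We apply this to the following structure. For a prime $p$, call a pointed space $X$ \emph{$p$-cyclic} if there is a map $c\colon X^p\to X$ with
$$c(x_1,x_2,\dots,x_p)=c(x_2,\dots,x_p,x_1),\qquad c(x,*,\dots,*)=x.$$
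A \emph{GEM} is a space weakly equivalent to a product of Eilenberg--MacLane spaces of abelian groups, and $\SP^\infty X$ is the infinite symmetric product of $X$. We prove:

\begin{theorem}\label{MainThm}
Let $X$ be a connected polyhedron and let $n\ge 2$. The following are equivalent.
\begin{enumerate}
\item $X$ admits an $n$-mean.
\item The homotopy groups of $X$ are $\Z[1/n]$-modules, and $X$ is $p$-cyclic for every prime $p\le n$.
\item $X$ admits a homotopy $n$-mean $m$ such that, for every prime $p\le n$, the composite of $m$ with the localization $X\to X_{(p)}$ factors up to homotopy through the sum map $X^n\to \SP^\infty X$.
\end{enumerate}
They imply the condition
\begin{itemize}
\item[(B)] $X_{(p)}$ is a GEM for every prime $p\le n$.
\end{itemize}
\end{theorem}

For two large classes of spaces nothing more than (A) and (B) is required.

\begin{theorem}\label{LocalThm}
Let $X$ be a connected polyhedron and let $n\ge2$. Suppose that the homotopy groups of $X$ are
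\begin{itemize}
\item[(i)] modules over $\Z_{(q)}$ for some prime $q$, or
\item[(ii)] finitely generated modules over a subring of $\Q$, and almost all zero.
\end{itemize}
Then $X$ admits an $n$-mean if and only if it satisfies {\rm (A)} and {\rm (B)}. In case {\rm (i)} this means that $X$ is an H-space if $q>n$, a GEM if $q\le n$ and $q\nmid n$, and a rational GEM if $q\mid n$.
\end{theorem}

Example \ref{example} shows that (A) and (B) do not suffice for arbitrary $X$, so condition (3) cannot be replaced by them. Theorem \ref{MainThm} also determines all implications between means of different arities.

\begin{corollary}\label{ArityCor}
A set of integers has the form $\{n\ge 2 : X \text{ admits an $n$-mean}\}$ for a connected polyhedron $X$ if and only if it has the form
$$\{n : 2\le n<q \text{ and all prime factors of $n$ lie in } U\},$$
where $U$ is a set of primes and $q$ is either $\infty$ or a prime not in $U$.
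\end{corollary}

Thus a $6$-mean forces the existence of a $4$-mean, while a $2$-mean does not, and a $2$-mean and a $3$-mean together do not force a $6$-mean.

Condition (B) comes from Theorem \ref{GEMThm}, which says that a $p$-cyclic space is a GEM at $p$. For $p=2$ it says that a connected H-space with a strictly commutative multiplication is a GEM at $2$. So at this prime the splitting of commutative topological monoids \cite{DT} does not depend on associativity.

\

{\bf Organization of the paper.}
Section \ref{THEORIES SEC} treats means and cyclic multiplications as algebraic structures and shows that the latter survive localization. Section \ref{AVERAGING SEC} contains the main construction, an iteration in a minimal Kan complex that enlarges the symmetry group of an operation. In Section \ref{CYCLIC SEC} we use it to pass from cyclic groups to all finite groups, and to split $p$-cyclic spaces at $p$. Section \ref{GLUING SEC} assembles operations given at different primes. The results stated above are deduced in Section \ref{MAIN SEC}.

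\section{Means and Algebraic Theories}
\label{THEORIES SEC}

By a polyhedron we mean the geometric realization of a simplicial set. Products have the compactly generated topology, which for countable polyhedra is the usual one. From now on $X$ is connected and has a base vertex $*$. We write $\Delta$ for diagonal maps, and we call the map $X\to X^n$, $x\mapsto(x,*,\dots,*)$, the \emph{axis}. If $X$ is simple, for instance an H-space, then $X_{(p)}$, $X[1/k]$ and $X_\Q$ denote its usual localizations.

\begin{definition}
Let $n\ge 2$ and let $G\subseteq\Sigma_n$ be a transitive subgroup. A \emph{$G$-mean} on $X$ is a $G$-invariant map $m\colon X^n\to X$ with $m\Delta=\id$.
\end{definition}

A $G$-mean is a retraction of $X^n/G$ onto the diagonal, and a $p$-cyclic multiplication is a retraction of $X^p/C_p$ onto the axis. The diagonal and the axis are subcomplexes, so a retraction exists as soon as the inclusion has a left homotopy inverse. Moreover, the functor $X\mapsto X^n/G$ preserves homotopies. Hence the existence of either structure depends only on the homotopy type of $X$, and on a Kan complex the structure can be chosen simplicial.

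We can therefore represent $X$ by a \emph{minimal} Kan complex \cite[\S 9]{May}. Such a complex has one vertex, two of its simplices are equal if they are homotopic relative to the boundary, and every weak equivalence $X\to X$ is an automorphism.

\begin{definition}
Let $X$ be a minimal complex whose homotopy groups are modules over a subring $R\subseteq\Q$, and let $I$ be a finite set. A map $f\colon X^I\to X$ has \emph{weight} $\lambda\colon I\to R$ if it induces the homomorphism
$$(a_i)_{i\in I}\longmapsto \sum_{i\in I}\lambda(i)a_i$$
on every homotopy group. It is \emph{idempotent} if $f\Delta=\id$.
\end{definition}

If $u=\sum_i\lambda(i)$ is a unit of $R$, then $f\Delta$ is an automorphism. We call $(f\Delta)^{-1}f$ the \emph{normalization} of $f$. It is idempotent, it has weight $\lambda/u$, and it has all the symmetries of $f$.

If $X$ is an H-space, iterated multiplication gives maps $X^I\to X$ of constant weight $1$. For each $k\in\Z$ there is also a self-map $[k]$ of weight $k$. For $k\ge0$ it is a power map, and $[-1]$ exists because $(x,y)\mapsto(x,xy)$ is an equivalence.

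The first part of the next lemma is due to \cite{Eckmann54, EGH}.

\begin{lemma}\label{necessary}
If $X$ admits a $G$-mean of arity $n$, or a homotopy $n$-mean, then {\rm (A)} holds. If $X$ admits a $G$-mean, then $X$ is $p$-cyclic for every prime $p$ dividing $|G|$.
\end{lemma}

\begin{proof}
Take $X$ minimal, let $m$ be the given map, and let $\alpha_i\colon X\to X$ be its restriction to the $i$th factor. By transitivity all $\alpha_i$ induce the same endomorphism $a$ of $\pi_jX$. Elements of different factors of $(\pi_jX)^n$ commute, so the image of $a$ is abelian. Since $g=a(g)^n$ for every $g$, the group $\pi_jX$ is abelian and $a$ is inverse to multiplication by $n$. Thus each $\alpha_i$ is an automorphism, and $m(\alpha_1^{-1}x,\alpha_2^{-1}y,*,\dots,*)$ is a multiplication with unit $*$.

Suppose that $m$ is a $G$-mean and that $g\in G$ has order $p$. Choose a cycle of $g$ of length $p$, and put $*$ in all arguments of $m$ outside this cycle. We obtain a $C_p$-invariant map $X^p\to X$ whose restriction to the axis is some $\alpha_i$. Its composite with $\alpha_i^{-1}$ is a $p$-cyclic multiplication.
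\end{proof}

Strict symmetry is not a condition in the homotopy category, so we need a reason for it to survive localization. The argument is the one used in \cite[\S 3]{Bittner} for mapping spaces.

\begin{proposition}\label{localize}
If $X$ is $p$-cyclic, then so is its localization $L_fX$ with respect to any map $f$. In particular $X_{(p)}$ is $p$-cyclic.
\end{proposition}

\begin{proof}
Let $\TT$ be the algebraic theory generated by a constant $*$ and an operation $c$ of arity $p$, subject to the two equations of a $p$-cyclic multiplication. A Kan complex $X$ with such a multiplication is a product-preserving functor $\Phi$ from $\TT$ to simplicial sets. The functor $L_f$ preserves finite products up to weak equivalence \cite[1.A.8]{Farjoun}. Hence so does $L_f\circ\Phi$, which is to say that it is a homotopy $\TT$-algebra. Every homotopy $\TT$-algebra is objectwise weakly equivalent to a strict one \cite{Badzioch}, and so $L_fX$ is $p$-cyclic.

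The operation $c(x,y,*,\dots,*)$ makes $X$ an H-space. Therefore $X_{(p)}$ is the localization of $X$ with respect to $H_*(-;\Z_{(p)})$, and this functor has the form $L_f$ \cite[1.E]{Farjoun}.
\end{proof}

\section{Averaging}
\label{AVERAGING SEC}

In this section $X$ is a minimal complex whose homotopy groups are modules over $R\subseteq \Q$. We will iterate a self-map of $X^I$ until its coordinates agree. Iterations of this kind are a classical way of building means of numbers and of matrices \cite{Aumann34, ALM}. In a minimal complex the iteration stops after $j$ steps on each $j$-simplex, because of the following fact.

\begin{lemma}\label{barycenter}
Let $f,f'\colon X^I\to X$ be idempotent maps of the same weight. If $x$ is a simplex of $X^I$ whose boundary lies in the diagonal, then $f(x)=f'(x)$.
\end{lemma}

\begin{proof}
We may assume that $x$ has dimension $j\ge1$. Two $j$-simplices $a,b$ of $X$ with the same boundary define a map to $X$ from the sphere $\Delta^j\cup_{\partial\Delta^j}\Delta^j$, based at the vertex $0$. Let $d(a,b)\in\pi_jX$ be its class. If $d(a,b)=d(a',b)$, then $a$ and $a'$ are homotopic relative to the boundary, and so $a=a'$.

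The coordinates $x_i$ of $x$ all have the same boundary. Let $y$ be one of them, and let $\lambda$ be the weight of $f$ and $f'$. The simplices $x$ and $\Delta y$ define the element $(d(x_i,y))_{i\in I}$ of $\pi_j(X^I)$. Applying $f$ and using $f\Delta y=y$, we get
$$d(f(x),y)=\sum_{i\in I}\lambda(i)\,d(x_i,y).$$
The same formula holds for $f'$. Hence $f(x)=f'(x)$.
\end{proof}

Let $G$ be a finite group and $I$ a finite $G$-set, with stabilizers $G_i$. Then $G$ acts on $X^I$ by $(gx)_i=x_{g^{-1}i}$. Suppose that $G$ acts on a simplicial set $Y$, and that for one $i$ in each orbit we have a $G_i$-invariant map $w_i\colon Y\to X$. Then the formula
\begin{equation}\label{induce}
W(y)_{gi}=w_i(g^{-1}y)
\end{equation}
gives a well defined $G$-equivariant map $W\colon Y\to X^I$.

\begin{proposition}\label{averaging}
Let $\lambda\colon I\to R$ be a $G$-invariant function with $\sum_i\lambda(i)=1$. Suppose that for each $i\in I$ there is a $G_i$-invariant idempotent map $X^I\to X$ of weight $\lambda$. Then there is a $G$-invariant idempotent map $\mu\colon X^I\to X$ of weight $\lambda$.
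\end{proposition}

\begin{proof}
Formula (\ref{induce}) gives a $G$-equivariant map $M\colon X^I\to X^I$. Since $\lambda$ is invariant, every coordinate of $M$ is idempotent of weight $\lambda$. In particular $M$ is the identity on the diagonal.

We claim that $M^j(x)$ lies in the diagonal for every $j$-simplex $x$. This holds for $j=0$, since $X$ has one vertex. If it holds for $j-1$, then the boundary of $M^{j-1}(x)$ lies in the diagonal. By Lemma \ref{barycenter} all coordinates of $M$ take the same value on $M^{j-1}(x)$, which proves the claim.

We can now define $\mu(x)$ by the equation $M^s(x)=\Delta\mu(x)$ for all $s\ge\dim x$. The map $\mu$ is simplicial because each $M^s$ is, and it is idempotent. It is $G$-invariant because $M^s$ is equivariant and $G$ fixes the diagonal. On the $(j+1)$-skeleton $\mu$ agrees with a coordinate of $M^{j+1}$, and this coordinate has weight $\lambda$ because $\sum_i\lambda(i)=1$. So $\mu$ induces the required map on $\pi_j$ for each $j$.
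\end{proof}

As a first application we recover the case in which the order of the group is invertible (compare \cite{Adams, IK}).

\begin{corollary}\label{invertible}
Let $X$ be an H-space. If its homotopy groups are $\Z[1/|G|]$-modules, then there is a $G$-invariant idempotent map $X^I\to X$, where $I$ is the free $G$-set $G$. If its homotopy groups are $\Z[1/p]$-modules, then $X$ is $p$-cyclic.
\end{corollary}

\begin{proof}
The normalization of an iterated multiplication is idempotent of constant weight $1/|G|$. The stabilizers are trivial, so Proposition \ref{averaging} applies. For $G=C_p$ the resulting map is a $C_p$-mean, and Lemma \ref{necessary} gives the second statement.
\end{proof}

\section{$p$-Cyclic Spaces}
\label{CYCLIC SEC}

We continue to represent $X$ by a minimal complex. Composing a $p$-cyclic multiplication with itself gives operations invariant under $p$-groups.

\begin{lemma}\label{pgroup}
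Let $X$ be $p$-cyclic, let $P$ be a finite $p$-group, and let $J$ be a finite nonempty $P$-set. There is a $P$-invariant map $X^J\to X$ of constant weight $1$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, for all $P$ at once. If $|J|=1$, take the identity. If $J$ is a disjoint union of two nonempty $P$-sets, multiply the maps for the two parts in the H-space $X$.

Otherwise $J$ is transitive and $|J|>1$. The stabilizer of a point then lies in a normal subgroup $P'$ of index $p$. Choose $g\in P\smallsetminus P'$ and a $P'$-orbit $J_0$, so that $J$ is the disjoint union of $J_0,gJ_0,\dots,g^{p-1}J_0$. Let $s\colon X^J\to X$ be the projection to $X^{J_0}$ followed by a $P'$-invariant map of constant weight $1$. If $c$ is the $p$-cyclic multiplication, then
$$x\longmapsto c\big(s(x),s(g^{-1}x),\dots,s(g^{-(p-1)}x)\big)$$
has constant weight $1$. Each argument of $c$ is $P'$-invariant since $P'$ is normal, and $g$ permutes the arguments cyclically since $g^p\in P'$. Hence the map is $P$-invariant.
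\end{proof}

Averaging lets us pass from the Sylow subgroups to the whole group.

\begin{theorem}\label{SylowThm}
Let $G$ be a nontrivial finite group, and suppose that $X$ is $p$-cyclic for every prime $p$ dividing $|G|$. For every finite nonempty $G$-set $J$ there is a $G$-invariant map $X^J\to X$ of constant weight $1$.
\end{theorem}

\begin{proof}
For each $p$ dividing $|G|$ choose a Sylow $p$-subgroup $P_p$, and let $I=\coprod_p G/P_p$. The indices $[G:P_p]$ have no common prime factor. Hence there is a $G$-invariant function $\lambda\colon I\to\Z$ with sum $1$.

Each stabilizer $G_i$ is a Sylow subgroup, so Lemma \ref{pgroup} gives a $G_i$-invariant map $X^I\to X$ of constant weight $1$. Precompose it with the equivariant self-map $\prod_{k\in I}[\lambda(k)]$ of $X^I$, and normalize. The result is $G_i$-invariant and idempotent of weight $\lambda$. Proposition \ref{averaging} now gives a $G$-invariant map $\mu\colon X^I\to X$ of weight $\lambda$.

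Lemma \ref{pgroup} also gives $G_i$-invariant maps $X^J\to X$ of constant weight $1$. By (\ref{induce}) they define an equivariant map $W\colon X^J\to X^I$, all of whose coordinates have constant weight $1$. The composite $\mu W$ is $G$-invariant and has constant weight $\sum_i\lambda(i)=1$.
\end{proof}

\begin{corollary}\label{Gmeans}
Let $n\ge2$ and let $G\subseteq\Sigma_n$ be transitive. Then $X$ admits a $G$-mean if and only if its homotopy groups are $\Z[1/n]$-modules and $X$ is $p$-cyclic for every prime $p$ dividing $|G|$.
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{necessary}. If they hold, normalize the map given by Theorem \ref{SylowThm} for $J=\{1,\dots,n\}$.
\end{proof}

Write $\SP^NX=X^N/\Sigma_N$. We recall two classical results about symmetric products. The first is due to Dold and Thom \cite{DT}, and for the second see Steenrod \cite[\S 22]{Steenrod} and Dold \cite{Dold}.

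\begin{theorem}\label{SPThm}
Let $X$ be connected.
\begin{enumerate}
\item For $j\ge1$ we have $\pi_j\SP^\infty X\cong H_j(X;\Z)$, and the inclusion $X\to\SP^\infty X$ induces the Hurewicz map.
\item The map $H_j(\SP^NX;\Z)\to H_j(\SP^\infty X;\Z)$ is split injective for all $j$, and bijective for $j<N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{GEMThm}
If $X$ is $p$-cyclic, then $X_{(p)}$ is a GEM.
\end{theorem}

\begin{proof}
Let $Y=X_{(p)}$. This space is $p$-cyclic by Proposition \ref{localize}, and it is $q$-cyclic for every prime $q\ne p$ by Corollary \ref{invertible}. Theorem \ref{SylowThm} therefore applies to $Y$ and every symmetric group. It gives maps $\SP^NY\to Y$, for all $N\ge 2$, whose restrictions to the axis induce the identity on homotopy groups.

Fix $j\ge1$, take $N\ge j+2$, and let $Y\to P_jY$ be the Postnikov section. Since $Y$ is simple, the obstructions to extending $\SP^NY\to P_jY$ over $\SP^\infty Y$ lie in the groups
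$$H^{i+1}(\SP^\infty Y,\SP^NY;\pi_iY),\qquad i\le j.$$
These vanish by Theorem \ref{SPThm}(2). By Theorem \ref{SPThm}(1), an extension induces a left inverse $H_j(Y;\Z)\to\pi_jY$ of the Hurewicz map. By the universal coefficient theorem this homomorphism comes from a map $Y\to K(\pi_jY,j)$, which induces the identity on $\pi_j$. Together these maps form a weak equivalence $Y\to\prod_jK(\pi_jY,j)$.
\end{proof}

In the other direction, a GEM is equivalent to a simplicial abelian group, and so it is $p$-cyclic for every $p$.

\section{Gluing of Localizations}
\label{GLUING SEC}

We now construct operations on $X$ out of operations on its localizations. The tool is the usual arithmetic square.

\begin{lemma}\label{glue}
Let $X$ be a simple space which is a subcomplex of $Z$, and let $k\ge2$. Suppose that the localization maps of $X$ extend, up to homotopy, to maps
$$b\colon Z\to X[1/k]\qquad\text{and}\qquad a_p\colon Z\to X_{(p)}\quad\text{for all primes }p\mid k,$$
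and that the induced maps $Z\to X_\Q$ are all homotopic. Then the inclusion $X\to Z$ has a left homotopy inverse.
\end{lemma}

\begin{proof}
The sequence
$$0\to\Z\to\Z[1/k]\oplus\bigoplus_{p\mid k}\Z_{(p)}\to\bigoplus_{p\mid k}\Q\to0$$
is exact, and it stays exact after tensoring with $\pi_jX$ because its last term is flat. So $X$ is the homotopy pullback of $X[1/k]\to\prod_{p\mid k}X_\Q\leftarrow\prod_{p\mid k}X_{(p)}$. The given maps, with any choice of homotopies, define a map $Z\to X$. Its restriction to $X$ induces the identity on $\pi_jX$, since $\pi_jX$ embeds in the sum of its localizations above. The restriction is therefore an equivalence.
\end{proof}

\begin{proposition}\label{strictify}
Conditions {\rm (1)} and {\rm (3)} of Theorem \ref{MainThm} are equivalent.
\end{proposition}

\begin{proof}
Let $m$ be an $n$-mean and let $p\le n$. By Lemma \ref{necessary} and Theorem \ref{GEMThm}, $X_{(p)}$ is a GEM. The map $\SP^nX\to X_{(p)}$ induced by $m$ is thus given by a sequence of cohomology classes. By Theorem \ref{SPThm}(2) and the universal coefficient theorem, these classes extend to $\SP^\infty X$. This proves (3).

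Conversely, let $m$ be as in (3). By Lemma \ref{necessary}, $X$ is an H-space. We apply Lemma \ref{glue} to the diagonal $X\subseteq\SP^nX$, with $k=n!$. Let $a_p$ be the restriction to $\SP^nX$ of the given map $\SP^\infty X\to X_{(p)}$.

To construct $b$, let $Y$ be a minimal model of $X[1/n!]$, and let $w\colon X^n\to Y$ be a simplicial map representing the composite of $m$ with localization. Let $I=\Sigma_n$. The map
$$W\colon X^n\to Y^I,\qquad W(x)_\sigma=w(\sigma^{-1}x),$$
is equivariant. It is homotopic to $\Delta w$, because $m$ is symmetric up to homotopy. Corollary \ref{invertible} gives an invariant idempotent map $\mu\colon Y^I\to Y$. Then $\mu W$ is strictly symmetric and homotopic to $\mu\Delta w=w$. It induces $b\colon\SP^nX\to Y$.

On $X^n$ each of the maps $a_p$ and $b$ is homotopic to $m$ followed by localization. In particular their restrictions to the diagonal are homotopic to the localization maps. The space $X_\Q$ is a GEM, by Corollary \ref{invertible} and Theorem \ref{GEMThm}. For a rational vector space $V$ the map $H^*(\SP^nX;V)\to H^*(X^n;V)$ is injective, by the transfer. So a map $\SP^nX\to X_\Q$ is determined up to homotopy by its pullback to $X^n$. Hence the maps $a_p$ and $b$ agree in $X_\Q$, and Lemma \ref{glue} shows that $X$ admits an $n$-mean.
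\end{proof}

For Postnikov pieces of finite type the rational compatibility can always be arranged, and Theorem \ref{GEMThm} has a converse.

\begin{proposition}\label{postnikov}
Let $X$ be an H-space whose homotopy groups are finitely generated modules over $R\subseteq\Q$ and vanish above degree $r$. If $X_{(p)}$ is a GEM, then $X$ is $p$-cyclic.
\end{proposition}

\begin{proof}
Let $Z=X^p/C_p$, which contains $X$ as the axis. Put $Y=X[1/p]$, $A_j=\pi_jX\otimes\Z_{(p)}$ and $V_j=\pi_jX\otimes\Q$. Fix an equivalence $X_{(p)}\simeq\prod_jK(A_j,j)$, and use it to identify $X_\Q$ with $\prod_jK(V_j,j)$. A map $f$ from $Z$ to $X_{(p)}$ or to $Y$ then has rational coordinates $f^{j}\in H^j(Z;V_j)$.

The space $X_{(p)}$ is $p$-cyclic because it is a GEM, and $Y$ is $p$-cyclic by Corollary \ref{invertible}. So the localization maps of $X$ extend to maps $a\colon Z\to X_{(p)}$ and $b\colon Z\to Y$. Suppose that $a^{i}=b^{i}$ for all $i<j$, where $1\le j\le r$. We will change the two extensions so that this holds for $i=j$ as well. After $r$ steps Lemma \ref{glue} finishes the proof.

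Let $F$ be a free abelian group of rank $\dim V_j$. We first find a map $K(F,j)\to X$ which is a rational isomorphism on $\pi_j$. There is such a map to the GEM $X_\Q$. Now $X_\Q$ is the telescope of the self-maps $[2],[3],\dots$ of $X$, and $K(F,j)$ has a model with finite skeleta. So on the $(r+1)$-skeleton the map factors through a stage of the telescope. The resulting map to $X$ extends over $K(F,j)$, since $\pi_iX=0$ for $i>r$. Localizing it, we obtain
$$\kappa\colon K(F',j)\to Y,\qquad F'=F\otimes R[1/p].$$

The cokernel of $A_j\to V_j$ is a $p$-torsion group, and the cokernel of $\kappa_*\colon F'\to V_j$ is a torsion group without $p$-torsion. Hence $A_j\oplus F'\to V_j$ is surjective. The $R$-module $H_j(Z,X;R)$ is a summand of $H_j(Z;R)$, by Theorem \ref{SPThm}(2) applied to $X\to Z\to\SP^\infty X$. Modulo torsion it embeds in $H_j(X^p;R)$ modulo torsion, by the transfer, so it is finitely generated and free. The universal coefficient theorem now shows that
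$$H^j(Z,X;A_j)\oplus H^j(Z,X;F')\to H^j(Z,X;V_j)$$
is surjective. The class $a^j-b^j$ vanishes on $X$. So there are $e\in H^j(Z,X;A_j)$ and $e'\in H^j(Z,X;F')$ with $a^j+e=b^j+\kappa_*e'$ in $H^j(Z;V_j)$.

Add $e$ to the $j$th coordinate of $a$. Regard $e'$ as a map $Z\to K(F',j)$ which is constant on $X$, and replace $b$ by its product with $\kappa e'$ in the H-space $Y$. Neither change affects the restrictions to $X$. Restriction from $Y\times K(F',j)$ to $Y\vee K(F',j)$ is injective on cohomology in degrees at most $j$. It follows that the second change fixes $b^i$ for $i<j$ and adds $\kappa_*e'$ to $b^j$, as required.
\end{proof}

The bound on the degrees of the homotopy groups cannot be removed.

\begin{example}\label{example}
We construct a space which satisfies (A) and (B) for $n=3$ but has no $3$-mean. Let $R=\Z[1/3]$, let $K=K(R,2)$ with fundamental class $x$, and let $E=(\Omega S^5)[1/6]$. The ring $H^*(E;\Z[1/6])$ is a divided power algebra on a class $u$ of degree $4$. Let $X$ be the homotopy fiber of the map
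$$K\times E\to K(\Z[1/6]/R,\,4)$$
given by the reduction of $u+x^2/2$ modulo $R$. This class is primitive, because the cross term $x\otimes x$ has coefficients in $R$. Hence $X$ is an H-space.

The space $X$ is simply connected, with $\pi_2X=\pi_4X=R$ and $\pi_3X=0$. Its higher homotopy groups are finite of order prime to $6$. On $X$ the class $u+x^2/2$ lifts to a class $v\in H^4(X;R)$. The map $(x,v)\colon X\to K(R,2)\times K(R,4)$ is an equivalence at $2$ and at $3$. So (A) and (B) hold.

Suppose that $X$ has a $3$-mean. By Lemma \ref{necessary} it has a strictly commutative multiplication $c$ with unit. We have $H^*(X;\Q)=\Q[x,u]$, and so in rational cohomology
$$c^*x=x_1+x_2,\qquad c^*u=u_1+u_2+t\,x_1x_2$$
for some $t\in\Q$, where subscripts indicate the factor of $X\times X$. Since $X[1/2]\simeq K[1/2]\times E$, the localization of $c$ gives a map $\CP^\infty\times\CP^\infty\to E$ which pulls $u$ back to $t\,x_1x_2$. Thus $t\in\Z[1/6]$. For every prime $q\ge5$ the class $u^q$ is divisible by $q$, and so $q$ divides $t$. Therefore $t=0$, and rationally
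$$c^*v=v_1+v_2+x_1x_2.$$
Let $g\colon S^2\to X$ represent $1\in R$. The pullback of $v$ along $c\circ(g\times g)$ takes the value $1$ on the fundamental class of $S^2\times S^2$. But this map factors through $S^2\times S^2\to\SP^2S^2=\CP^2$, which has degree $2$. So the value lies in $2R$, a contradiction.
\end{example}

\section{Proof of the Main Theorems}
\label{MAIN SEC}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The primes dividing $|\Sigma_n|$ are the primes $p\le n$, so (1) and (2) are equivalent by Corollary \ref{Gmeans}. Conditions (1) and (3) are equivalent by Proposition \ref{strictify}, and (2) implies (B) by Theorem \ref{GEMThm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LocalThm}]
Conditions (A) and (B) are necessary by Lemma \ref{necessary} and Theorem \ref{MainThm}. If they hold, it remains to show that $X$ is $p$-cyclic for each $p\le n$. In case (ii) this is Proposition \ref{postnikov}.

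In case (i), condition (A) and Corollary \ref{invertible} show that $X$ is $p$-cyclic for all $p\ne q$. So if $q>n$ it suffices that $X$ be an H-space. If $q\le n$, then (B) says that $X\simeq X_{(q)}$ is a GEM, and so $X$ is also $q$-cyclic. Finally, a $q$-local GEM always satisfies (A) if $q\nmid n$, and if $q\mid n$ it satisfies (A) exactly when it is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ArityCor}]
If $X$ is not an H-space then it admits no means, and we take $U=\emptyset$. Otherwise let $U$ be the set of primes that act invertibly on all homotopy groups of $X$. Let $q$ be the least prime for which $X$ is not $q$-cyclic, or $\infty$ if there is none. By Corollary \ref{invertible}, $q\notin U$. By Theorem \ref{MainThm}, $X$ admits an $n$-mean exactly when $n<q$ and all prime factors of $n$ lie in $U$.

Conversely, let $U$ and $q$ be given, and put $K=K(\Z[U^{-1}],2)$. If $q=\infty$, take $X=K$. If $q$ is a prime, take $X=K\times S^3_{(q)}$. This is an H-space, and $U$ is the set of primes acting invertibly on its homotopy groups. For $p\neq q$ both factors are $p$-cyclic, and hence so is $X$. The group $\pi_{2q}S^3_{(q)}$ is nonzero and has trivial Hurewicz image, so $X_{(q)}$ is not a GEM. By Theorem \ref{GEMThm}, $X$ is not $q$-cyclic. By the first paragraph, $X$ realizes the given set.
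\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{The sphere, considered as an H-space mod $p$}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 52--60.

\bibitem{ALM} T. Ando, C.-K. Li and R. Mathias, \emph{Geometric means}, Linear Algebra Appl. \textbf{385} (2004), 305--334.

\bibitem{Aumann34} G. Aumann, \emph{Aufbau von Mittelwerten mehrerer Argumente I}, Math. Ann. \textbf{109} (1934), 235--253.

\bibitem{Aumann44} G. Aumann, \emph{\"Uber R\"aume mit Mittelbildungen}, Math. Ann. \textbf{119} (1944), 210--215.

\bibitem{Badzioch} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. (2) \textbf{155} (2002), 895--913.

\bibitem{Bittner} A. Bittner, \emph{Detecting mapping spaces}, arXiv preprint, March 2019.

\bibitem{CH} G. Chichilnisky and G. Heal, \emph{Necessary and sufficient conditions for a resolution of the social choice paradox}, J. Econom. Theory \textbf{31} (1983), 68--87.

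\bibitem{Dold} A. Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. (2) \textbf{75} (1962), 8--16.

\bibitem{DT} A. Dold and R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. (2) \textbf{67} (1958), 239--281.

\bibitem{Farjoun} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Eckmann54} B. Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. \textbf{28} (1954), 329--340.

\bibitem{Eckmann04} B. Eckmann, \emph{Social choice and topology: a case of pure and applied mathematics}, Expo. Math. \textbf{22} (2004), 385--393.

\bibitem{EGH} B. Eckmann, T. Ganea and P.~J. Hilton, \emph{Generalized means}, in: Studies in mathematical analysis and related topics, Stanford Univ. Press, 1962, 82--92.

\bibitem{IK} K. Iriye and A. Kono, \emph{Mod $p$ retracts of $G$-product spaces}, Math. Z. \textbf{190} (1985), 357--363.

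\bibitem{May} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Steenrod} N.~E. Steenrod, \emph{Cohomology operations, and obstructions to extending continuous functions}, Adv. Math. \textbf{8} (1972), 371--416.

\bibitem{Weinberger} S. Weinberger, \emph{On the topological social choice model}, J. Econom. Theory \textbf{115} (2004), 377--384.

\end{thebibliography}

\end{document}
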